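# Path components and fundamental groups decide the h-principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kupers proved that an invariant microflexible sheaf satisfies a homological h-principle on compact manifolds under a condition (H) on path components, and a homotopical one under a condition (W) on all homotopy groups. We remove the invariance assumption, strengthen the homology equivalence to an acyclic map, and replace (W) by a condition on fundamental groups. The resulting local criteria are necessary and sufficient. As an application, the complement of any closed set of codimension at least $n+2$ in a jet bundle over an $n$-manifold satisfies the full parametric h-principle. This answers a question of Vassiliev.

## 1. Introduction

Let $j:\Psi\to\Gamma$ be a map of sheaves of spaces on a manifold. For a compact set $K$, let $\Psi(K)$ be the space of germs along $K$. For compact $L\subset K$ and $a\in\Psi(L)$, let $\Psi(K\operatorname{rel}a)$ be the fibre over $a$ of the restriction $\Psi(K)\to\Psi(L)$. A sheaf is *microflexible* if all these restrictions are microfibrations, and *flexible* if they are fibrations. We study the maps

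$$j_{K,a}:\Psi(K\operatorname{rel}a)\longrightarrow\Gamma(K\operatorname{rel}ja).$$

### Previously known results

Let CAT be Diff, PL or Top. Let $\Psi$ be a microflexible sheaf on $n$-dimensional CAT-manifolds which is *invariant*, that is, continuously functorial for open embeddings. Gromov [G] constructed a map $j:\Psi\to\Psi^f$ to a flexible invariant sheaf. Its values are equivalent to spaces of sections of bundles with fibre $\Psi(\mathbb R^n)$.

**Theorem (Gromov–Siebenmann; see [K, Theorem 4.2]).** *If $A\subset M$ is closed and no component of $M\setminus A$ has compact closure in $M$, then $j$ is a weak equivalence on $M$ relative to any germ along $A$.*

This leaves the compact case. Germs along $S^{n-1}$ are the objects of a non-unital category whose morphism sets are $\pi_0\Psi(S^{n-1}\times[0,1]\operatorname{rel}b_0\sqcup b_1)$. Condition **(H)** says that this category is a groupoid. Condition **(W)** requires in addition that each component containing a germ that extends over the disc contains a cylinder whose gluing maps are weak equivalences.

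**Theorem (Kupers [K]).** *Let $M$ be a compact CAT $n$-manifold and $b$ a germ along $\partial M$. Under (H), $j_{M,b}$ is an integral homology equivalence. Under (W), it is a weak equivalence.*

Dotto [D] and Nariman [N] give related criteria, also in the invariant setting.

A principal example is the sheaf of smooth maps $M^n\to Z$ whose $r$-jets avoid a closed set $\Sigma$ of codimension at least $n+2$.

- Vassiliev [Va] proved that $j$ is a homology equivalence when $Z$ is Euclidean and $\Sigma$ is invariant and semialgebraic. It is a weak equivalence in codimension at least $n+3$. He asked whether codimension $n+2$ suffices (see [K, §5.2]).
- Vokřínek [Vo] proved that the homotopy fibres are acyclic for Euclidean targets and stratified $\Sigma$, without assuming invariance.
- Kupers [K, §5.2] proved the homology equivalence for all $Z$ and invariant stratified $\Sigma$. He obtained a weak equivalence when $\Sigma$ is also invariant under suitable diffeomorphisms of the target.

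### New results

A map is *acyclic* if all its homotopy fibres have the integral homology of a point. Such a map is a plus construction on each component. It induces isomorphisms on homology with every local coefficient system on the target.

Fix any atlas of a topological $n$-manifold $X$ without boundary. A *box* $Q$ is a product of $n$ compact intervals contained in a chart, where some intervals may be points. Its boundary $\partial Q$ is the union of its proper faces. The charts may be arbitrarily small.

**Theorem 1.** *Let $j:\Psi\to\Gamma$ be a map from a microflexible sheaf on $X$ to a flexible one, and suppose that it is a weak equivalence on stalks. No invariance is assumed.*

*(i) The maps $j_{K,a}$ are acyclic for all compact $L\subset K$ and all $a\in\Psi(L)$ if and only if $j_{Q,b}$ is bijective on $\pi_0$ for every box $Q$ and every $b\in\Psi(\partial Q)$.*

*(ii) They are all weak equivalences if and only if, in addition, these maps $j_{Q,b}$ are injective on $\pi_1$ at every base point. It is enough that their kernels on $\pi_1$ contain no nontrivial perfect subgroup.*

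This applies in particular to every open differential relation. In Kupers' setting it gives the following.

**Theorem 2.** *For a microflexible invariant sheaf $\Psi$ on CAT $n$-manifolds, $n\ge1$, the following are equivalent:*

1. *Condition (H) holds.*
2. *$j_{D^n,b}$ is bijective on $\pi_0$ for every boundary germ $b$.*
3. *$j_{M,b}$ is acyclic for every compact $M$ and every boundary germ $b$.*

*If they hold, then all the maps $j_{M,b}$ are weak equivalences if and only if all fundamental groups of the spaces $\Psi(D^n\operatorname{rel}b)$ are abelian. It is enough that these groups contain no nontrivial perfect subgroup.*

**Theorem 3.** *Let $Y\to X$ be a smooth fibre bundle with positive-dimensional fibre over a smooth $n$-manifold, and let $\nu=\dim J^rY$. Let $\Sigma\subset J^rY$ be any closed set of $(\nu-n-1)$-dimensional Hausdorff measure zero. Let $\Psi$ be the sheaf of sections of $Y$ whose $r$-jets avoid $\Sigma$, and $\Gamma$ the sheaf of sections of $J^rY\setminus\Sigma$. Then every $j_{K,a}$ is a weak equivalence.*

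Every closed stratified set of codimension at least $n+2$ satisfies this hypothesis. So Vassiliev's question has a positive answer, with no invariance or algebraicity assumption.

The condition on $\pi_1$ in Theorems 1 and 2 cannot be omitted. The sheaf of topological foliations in [K, §7] satisfies (H), but its value on the disc relative to the boundary is the classifying space of the discrete group $\mathrm{Homeo}_c(\mathbb R^n)$.

Theorem 3 fails in codimension $n+1$. For a Morse function $f$ on $S^1$, the loop $(f',f'')$ has nonzero winding number, whereas formal solutions can have winding number zero.

Theorem 1 is proved by bisection, as in Goursat's proof of Cauchy's theorem. A nonzero homology class of lowest degree on a box survives on one of its halves, and hence eventually in a stalk.

## 2. Microfibrations

### Conventions

We use the category of spaces of [K, Appendix A]; compare [MW, §2.4]. A *space* $E$ is a sheaf of sets on CAT-manifolds. An element of $E(P)$ is called a *plot* $P\to E$. A map from a compact subset of $\mathbb R^N$ means a germ of a plot along that subset. The homotopy type of $E$ is that of its simplicial set of maps $\Delta^m\to E$.

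Maps from finite polyhedra can be represented by plots. Indeed, for a finite complex $S\subset\mathbb R^N$, choose a CAT partition of unity $(\lambda_v)$ near $S$, indexed by the vertices, with $\lambda_v$ vanishing near all simplices not containing $v$. The map $\sum_v\lambda_v v$ sends a neighbourhood of each simplex into that simplex. Precomposition with it turns a simplicial map into a homotopic plot, naturally in $E$ and compatibly with subcomplexes.

Thus relative homotopy groups, homotopy fibres and homotopy pullbacks can be computed with plots. As usual, homotopy and homology commute with filtered colimits, a cover by two open sets gives a homotopy pushout, and pullbacks along fibrations are homotopy pullbacks. Homology has integer coefficients, and connected spaces are nonempty.

Put $I=[0,1]$ for fibrations and $I=\{0\}$ for microfibrations. A map $E\to B$ is a *fibration*, respectively a *microfibration*, if it has the following property. For every germ $h$ of a plot of $B$ along $\Delta^m\times I\subset\mathbb R^m\times\mathbb R$, every lift of $h(-,0)$ near $\Delta^m$ extends to a lift of $h$ near $\Delta^m\times I$. Both classes are closed under composition and pullback.

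**Lemma 2.1.** *In either definition one may replace $\Delta^m$ by any compact $C\subset\mathbb R^N$. One may also prescribe the lift near $C_0\times I$, for compact $C_0\subset C$, compatibly with the initial lift.*

*Proof.* Cover $C$ by finitely many small simplices and treat them one at a time. This reduces to the case where $C$ is a simplex. Germs along compact convex sets extend to the whole Euclidean space by reparametrization. So we may assume that $h$ is defined for all times, and we may use the lifting property with parameter set $C\times I$.

Let $e$ be the initial lift and $\ell_0$ the prescribed one. Choose a CAT function $m(x,u)$ lying between $0$ and $u$, equal to $u$ near $C_0\times I$, and zero for $x$ outside a small neighbourhood of $C_0$. Then $e'(x,u)=\ell_0(x,m(x,u))$, extended by $e(x)$, is a plot. Lift $h(x,m(x,u)+\tau)$ to $L(x,u,\tau)$ with $L(x,u,0)=e'(x,u)$. The required lift is

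$$\ell(x,t)=L\bigl(x,t,t-m(x,t)\bigr).\qquad\square$$

The next lemma is a variant of Weiss's microfibration lemma [W] and its refinements [GRW, R, AD]. We include a proof for our category of spaces. A map is *homologically $k$-connected* if its relative homology vanishes in degrees at most $k$.

**Lemma 2.2.** *Let $E\to E'$ be a map of microfibrations over $B$. If every map of fibres $E_b\to E'_b$ is $k$-connected, so is $E\to E'$. The same holds for homological $k$-connectivity.*

*Proof.* Consider a map $(S,S_0)\to(E',E)$ from a compact polyhedral pair of dimension at most $k$. We must compress it into $E$, respectively show that it is zero on relative homology.

Its projection to $B$ is a plot on an open set $V\subset\mathbb R^N$. Pulling back, we may assume $B=V$. Since $V\to\mathbb R^N$ is a microfibration, we may then assume $B=\mathbb R^N$. Composing with a coordinate projection and inducting on $N$ reduces to $B=\mathbb R$.

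For a compact interval $T$, let $\mathcal S(T)$ and $\mathcal S'(T)$ be the spaces of germs of sections of $E$ and $E'$ along $T$. By Lemma 2.1, evaluation $\mathcal S(\{t\})\to E_t$ is a weak equivalence, and likewise for $E'$. Compactness therefore gives:

$(*)$ A map from a compact polyhedral pair of dimension at most $k$ to $(\mathcal S'(T),\mathcal S(T))$ becomes compressible, respectively zero on homology, over every sufficiently short subinterval of $T$.

Let $q:S\to\mathbb R$ be the projection of our map. Apply Lemma 2.1 first over $S_0$ and then over $S$. This extends our map, as a map of pairs over $\mathbb R$, to a neighbourhood of the graph of $q$.

Choose a close PL approximation $\bar q$ of $q$. Choose closely spaced numbers $t_0<s_1<t_1<\dots<s_l<t_l$ spanning its range, with no $s_i$ the value of $\bar q$ at a vertex. Put $s_0=-\infty$ and $s_{l+1}=\infty$. The staircase

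$$Z=\bigcup_i\bar q^{-1}[s_i,s_{i+1}]\times\{t_i\}\ \cup\ \bigcup_i\bar q^{-1}(s_i)\times[t_{i-1},t_i]$$

lies in that neighbourhood. Let $Z_0$ be its part over $S_0$. The projection $(Z,Z_0)\to(S,S_0)$ is a homotopy equivalence, and a vertical homotopy lets us replace $(S,S_0)$ by $(Z,Z_0)$.

Each vertical piece of $Z$ is a family of sections over an interval, with parameter space of dimension at most $k-1$. Subdivide these intervals as in $(*)$. Our map then factors through the pair of homotopy colimits of the zigzag

$$\cdots\to(E'_t,E_t)\leftarrow(\mathcal S'(T),\mathcal S(T))\to(E'_{t'},E_{t'})\leftarrow\cdots,$$

where $T=[t,t']$ runs over the small intervals. Call this pair $(Y',Y)$.

In the homological case, use the exact sequence

$$\bigoplus_tH_i(E'_t,E_t)\to H_i(Y',Y)\to\bigoplus_TH_{i-1}(\mathcal S'(T),\mathcal S(T)).$$

For $i\le k$ the left term vanishes, and classes from $(Z,Z_0)$ map to zero on the right by $(*)$. So these classes vanish.

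In the homotopical case, first compress each family of sections into $\mathcal S(T)$. What remains, including the tracks of these compressions at the ends of the intervals, consists of maps of pairs of dimension at most $k$ into the pairs $(E'_t,E_t)$. These compress by hypothesis. $\square$

**Lemma 2.3.** *Let $E_1,E_2\to B$ be microfibrations, and put $E=E_1\times_BE_2$.*

*(a) Suppose that $B$ is acyclic, $k\ge1$, and all fibres of $E_1$ and $E_2$ are connected with $\tilde H_i=0$ for $i<k$. Then $H_k(E)\to H_k(E_1)\oplus H_k(E_2)$ is injective.*

*(b) If $B=\mathbb R^m$ and all fibres are connected, then $E\to E_1\times E_2$ is $1$-connected.*

*Proof.* We use the fibrewise join $J$. A plot $P\to J$ consists of a plot of $B$, a CAT function $t:P\to\mathbb R$, a germ of a lift to $E_1$ along $\{t\le1\}$, and a germ of a lift to $E_2$ along $\{t\ge0\}$. The map $J\to B$ is a microfibration: keep $t$ fixed and apply Lemma 2.1 to the two lifts separately.

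The open parts $t<1$ and $t>0$ deform onto $E_1$ and $E_2$, by moving $t$ to $-1$ and $2$ respectively. Their intersection is $E\times(0,1)$. Hence $J$ is the homotopy pushout of $E_1\leftarrow E\to E_2$. For the same reason its fibres are the joins $(E_1)_b*(E_2)_b$.

In (a), these joins have no reduced homology in degrees at most $2k$. Since $k+1\le2k$, Lemma 2.2 gives $H_{k+1}(J)\cong H_{k+1}(B)=0$. The Mayer–Vietoris sequence proves (a).

In (b), Lemma 2.2 shows that $J$ is simply connected, that $E,E_1,E_2$ are connected, and that $\pi_1E_i=\pi_1E/N_i$ for normal subgroups $N_i$. Van Kampen's theorem gives $N_1N_2=\pi_1E$. Thus $\pi_1E\to\pi_1E_1\times\pi_1E_2$ is onto. $\square$

Call a microfibration $E\to B$ *regular* if it has a map over $B$ to a fibration $E'\to B$ which is bijective on $\pi_0$ of every fibre.

**Lemma 2.4.** *In this situation the following hold.*

*(a) The map $E\to E'$ is bijective on $\pi_0$, and on $\pi_0$ of the homotopy fibres over each point of $B$.*

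*(b) The kernel of $\pi_1(E,e)\to\pi_1B$ is generated by loops lying in single fibres, transported to $e$ along paths.*

*(c) If $E_1,E_2\to B$ are regular, then $E_1\times_BE_2\to E_1\times^h_BE_2$ is $1$-connected.*

*Proof.* First suppose $B=\mathbb R^m$. Each component of $E'$ has connected fibres. So does its preimage in $E$, which is therefore connected by Lemma 2.2. Thus the components of $E$ and $E'$ correspond, and each component of $E$ is a microfibration with connected fibres.

(a) Pull back along paths in $B$, extended to plots $\mathbb R\to B$. The preceding paragraph gives the first assertion. It also shows that $\pi_0$ of a fibre of $E$ surjects onto $\pi_0$ of the homotopy fibre. Comparison with $E'$ gives the second assertion.

(b) Pull back along a null-homotopy and pass to a component. We now have connected fibres over $\mathbb R^2$, and our loop is a section over the boundary of a square. Local sections exist, so we can subdivide the square and choose a section over each small square.

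Each edge carries two sections, coming from the two adjacent squares or from one square and the given loop. Their germs at any point are homotopic, by connectedness of the fibre and Lemma 2.1. After subdividing the edge, they are therefore homotopic through sections over each piece. The squares and these homotopies form a disc with holes. Its outer boundary is the given loop, and each hole is bounded by a loop in the fibre over a subdivision vertex.

(c) For $B=\mathbb R^m$, apply Lemma 2.3(b) to each pair of components. In general, a point of the homotopy pullback comes from the homotopy pullback over a plot $\mathbb R\to B$. A path in it with ends in $E_1\times_BE_2$ is a square in $B$, constant on its two vertical sides and lifted along the other two. It therefore comes from such a path over a plot $\mathbb R^2\to B$. The general case follows. $\square$

## 3. Proof of Theorem 1

Necessity is clear in both parts. Assume that all $j_{Q,b}$ are bijective on $\pi_0$.

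For compact sets $K,L$ and decreasing sequences of compact sets $K_i$, the sheaf property and the definition of germs give

$$\Psi(K\cup L)=\Psi(K)\times_{\Psi(K\cap L)}\Psi(L),\qquad \Psi\Bigl(\bigcap_iK_i\Bigr)=\operatorname*{colim}_i\Psi(K_i).\tag{1}$$

The same holds for $\Gamma$.

### The sheaf of homotopy fibres

Fix a section $\gamma$ of $\Gamma$ over an open set. For compact subsets $K$ of that set, let $F_\gamma(K)$ be the space of pairs $(f,\omega)$, where $f\in\Psi(K)$ and $\omega$ is a path in $\Gamma(K)$ from $jf$ to $\gamma|_K$. Paths are stationary near their ends, locally uniformly in plots. For $\alpha\in F_\gamma(L)$, define $F_\gamma(K\operatorname{rel}\alpha)$ as before.

**Lemma 3.1.** *The functor $F_\gamma$ satisfies (1), has weakly contractible stalks, and is microflexible. If $\alpha=(a,\omega)$, then $F_\gamma(K\operatorname{rel}\alpha)$ is weakly equivalent to a homotopy fibre of $j_{K,a}$. Every such homotopy fibre occurs for some $\gamma$, with $\omega$ constant.*

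*Proof.* The first two assertions follow from the definitions and the hypothesis on stalks. For microflexibility, first lift $f$ using microflexibility of $\Psi$. Then lift the path relative to its ends using Lemma 2.1 for $\Gamma$.

Let $\Lambda$ be the space of paths in $\Gamma(K)$ that lift $\omega$ and end at $\gamma$. Since $\Gamma(K)\to\Gamma(L)$ is a fibration, lifting backwards from $\gamma$ shows that $\Lambda$ is weakly contractible. Lifting relative to the ends of paths shows that the initial-point map $\Lambda\to\Gamma(K\operatorname{rel}ja)$ is a fibration. Its pullback along $j_{K,a}$ is $F_\gamma(K\operatorname{rel}\alpha)$, which is therefore a homotopy fibre. For constant $\omega$ it is the homotopy fibre over $\gamma$. $\square$

For $1\le k\le\infty$, say that $(K,L)$ has property $\mathsf A_k$ if all the spaces $F_\gamma(K\operatorname{rel}\alpha)$ are connected with $\tilde H_i=0$ for $i<k$. Say that it has property $\mathsf C$ if they are all weakly contractible. A box $Q$ has one of these properties if $(Q,\partial Q)$ does.

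A *cubical pair of dimension at most $d$* is a pair $L\subset K$ of finite unions of boxes in one chart, such that $K\setminus L$ is covered by finitely many boxes of dimension at most $d$. After subdivision, $K$ is obtained from $L$ by attaching such boxes along their boundaries.

**Lemma 3.2.** *Let $\mathsf P$ be $\mathsf A_k$ or $\mathsf C$. If all boxes of dimension at most $d$ have $\mathsf P$, so do all cubical pairs of dimension at most $d$. If all boxes have $\mathsf P$, so do all compact pairs.*

*Proof.* If $(K,L')$ and $(L',L)$ have $\mathsf P$, so does $(K,L)$. This follows from Lemma 2.2 applied to the microfibration $F_\gamma(K\operatorname{rel}\alpha)\to F_\gamma(L'\operatorname{rel}\alpha)$. By (1), if $(K,K\cap L)$ has $\mathsf P$, so does $(K\cup L,L)$. These two rules prove the first assertion.

A compact pair in a chart is a decreasing intersection of cubical pairs $(K_i,L_i)$. The germs $\gamma$ and $\alpha$ extend to these for large $i$, and $F_\gamma(K\operatorname{rel}\alpha)$ is the colimit of the corresponding spaces. So the pair has $\mathsf P$. Finally, any compact $K$ is a finite union of compact subsets of charts, and the two rules apply again. $\square$

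### Induction on dimension

We prove that all boxes of dimension $d$ have $\mathsf A_\infty$. For $d=0$ this is the hypothesis on stalks. Let $d\ge1$ and assume the result in smaller dimensions.

We will use the following observation. Let $L\subset L'\subset K$ and $a\in\Psi(L)$, and suppose that $j_{K,a'}$ is bijective on $\pi_0$ for every $a'\in\Psi(L')$. Then

$$\Psi(K\operatorname{rel}a)\to\Psi(L'\operatorname{rel}a)\quad\text{is regular.}\tag{2}$$

The comparison fibration is the pullback of $\Gamma(K\operatorname{rel}ja)\to\Gamma(L'\operatorname{rel}ja)$ along $j_{L',a}$.

**Step 1: $j_{K,a}$ is bijective on $\pi_0$ for cubical pairs of dimension at most $d$.**

Let $L'$ be the union of $L$ and the $(d-1)$-skeleton of $K$. Each $j_{K,a'}$ is a finite product of maps $j_{Q,b}$, so (2) applies. By Lemma 2.4(a), $\Psi(K\operatorname{rel}a)$ has the same components as the total space of the comparison fibration. That space maps acyclically to $\Gamma(K\operatorname{rel}ja)$, because $j_{L',a}$ is acyclic by induction and Lemma 3.2.

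**Step 2: bisection.**

Fix a $d$-box $Q$, a germ $b\in\Psi(\partial Q)$, and $\gamma\in\Gamma(Q\operatorname{rel}jb)$. For a box $R\subset Q$, put

$$\Psi[R]=\Psi(R\operatorname{rel}b|_{R\cap\partial Q}).$$

Define $\Gamma[R]$ and $F[R]$ similarly, using the constant path for $F=F_\gamma$. Thus $F[R]$ is the homotopy fibre of $\Psi[R]\to\Gamma[R]$ over $\gamma|_R$.

Cut a $d$-box $R\subset Q$ into halves $R_1,R_2$ along a coordinate hyperplane, and put $V=R_1\cap R_2$. Then

$$F[R]=F[R_1]\times_{F[V]}F[R_2].\tag{3}$$

The space $F[V]$ is acyclic by induction. The maps $F[R_i]\to F[V]$ are microfibrations. Their fibres are spaces $F(R_i\operatorname{rel}\alpha)$ for cubical pairs of dimension $d$.

Let $\mathsf h$ be $\pi_0$ or $H_k$ with $k\ge1$. We claim:

> If $\mathsf hF[R]\to \mathsf hF[R_1]\times \mathsf hF[R_2]$ is injective for every such cut, then $\mathsf hF[Q]$ has at most one element.

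Indeed, two distinct elements remain distinct on one of the halves. Repeat this, cycling through the coordinate directions of $Q$. We obtain nested boxes shrinking to a point $x$, on all of which the two elements are distinct. By (1), they are distinct in $\mathsf hF[\{x\}]$. But $F[\{x\}]$ is a point if $x\in\partial Q$, and a weakly contractible stalk otherwise. This proves the claim.

**Step 3: $F[Q]$ is connected.**

It is nonempty because $j_{Q,b}$ is surjective on $\pi_0$. By Step 1 and (2), the maps $\Psi[R_i]\to\Psi[V]$ are regular. Lemma 2.4(c) shows that

$$\Psi[R]\to\Psi[R_1]\times^h_{\Psi[V]}\Psi[R_2]$$

is $1$-connected. The corresponding map for $\Gamma$ is a weak equivalence, so the corresponding map for $F$ is $1$-connected.

The components of a homotopy pullback inject into the product of the two sets of components if one leg is surjective on $\pi_1$ at every base point. By Step 2, it therefore suffices to show that

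$$\pi_1F[R_1]\to\pi_1F[V]\quad\text{is onto at every base point.}\tag{4}$$

Let $(f,\omega)$ be the base point. Moving $\gamma$ along $\omega$, we may assume that $\gamma=jf$ on $R_1$ and that $\omega$ is constant. We use the following three spaces, all based using $f$:

- $\Theta$, the homotopy fibre of $\Psi[R_1]\to\Gamma[V]$;
- $\Phi$, the homotopy fibre of $\Psi[R_1]\to\Psi[V]$;
- $\Phi'$, the fibre of the fibration $\Gamma[R_1]\to\Gamma[V]$.

There are homotopy fibre sequences

$$F[R_1]\to\Theta\xrightarrow{\ \theta\ }\Phi',\qquad \Phi\to\Theta\to F[V].$$

The composite $\Phi\to\Theta\to\Phi'$ is bijective on $\pi_0$ by Lemma 2.4(a). Hence $\pi_0\Phi\to\pi_0\Theta$ is injective, and $\pi_1\Theta\to\pi_1F[V]$ is onto.

By Step 1, the same argument applies if we also fix the germs $f$ and $jf$ along a box $C\subset R_1$ disjoint from $V$. So every element of $\pi_1F[V]$ has a lift to $\pi_1\Theta$ whose image under $\theta$ is represented by a loop constant near $C$.

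Take $u,v\in\pi_1F[V]$, and lift $u$ to $\tilde u\in\pi_1\Theta$. A loop representing $\theta\tilde u$ is constant near $V$. For small $\varepsilon>0$, it is therefore constant near the slab of points of $R_1$ at distance at most $\varepsilon$ from $V$. Let $C$ be the closure of the complement of this slab in $R_1$. Choose a lift $\tilde v$ of $v$ such that $\theta\tilde v$ is represented by a loop constant near $C$.

The two loops in $\Phi'$ have disjoint supports. By the sheaf property they extend to a torus, so they commute. Thus $[\tilde u,\tilde v]$ lies in the kernel of $\theta$ and comes from $\pi_1F[R_1]$. The image in (4) therefore contains every commutator. Since $F[V]$ is acyclic, its fundamental group is perfect, and (4) follows.

**Step 4: $F[Q]$ is acyclic.**

By Step 3, all $d$-boxes have $\mathsf A_1$. Suppose they all have $\mathsf A_k$. By Lemma 3.2, so do all cubical pairs of dimension at most $d$. Lemma 2.3(a), applied to (3), then gives the injectivity required in Step 2 for $\mathsf h=H_k$. Hence $H_kF[Q]=0$, and all $d$-boxes have $\mathsf A_{k+1}$.

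This completes the induction on $d$. Lemma 3.2 now proves part (i).

### Part (ii)

Consider an acyclic map with homotopy fibre $F$. Its kernel on $\pi_1$ is a quotient of the perfect group $\pi_1F$. If this kernel has no nontrivial perfect subgroup, it is trivial. In that case $\pi_1F$ is a quotient of $\pi_2$ of the target, so it is both abelian and perfect, hence trivial. By the Hurewicz theorem $F$ is weakly contractible.

Under the hypothesis of (ii), all boxes therefore have $\mathsf C$. Lemma 3.2 finishes the proof. $\square$

## 4. Proof of Theorem 2

The implication $1\Rightarrow2$ is the degree-zero part of Kupers' theorem for the disc.

For $3\Rightarrow1$, apply 3 to the cylinder. The category in (H) for $\Psi$ then maps fully faithfully to the one for $\Psi^f$. The latter is a groupoid, since flexible invariant sheaves satisfy (H) [K, §3.4]. So the former is a groupoid too.

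For $2\Rightarrow3$, let $X$ be $M$ with an open exterior collar and a CAT atlas. We check the hypotheses of Theorem 1.

Suppose $\dim Q<n$. For a convex open neighbourhood $U$ of $Q$, the set $U\setminus\partial Q$ is connected and has noncompact closure in $U$. By the Gromov–Siebenmann theorem, $j$ is a weak equivalence on $U$ relative to $b$. Passing to the colimit over $U$ shows that $j_{Q,b}$ is a weak equivalence. This includes the case of stalks.

Suppose $\dim Q=n$. Fix a representative of $b$, and exhaust the interior of $Q$ by CAT discs $D_i$. For large $i$, the representative defines a germ $b_i$ along $\partial D_i$. The map $j_{Q,b}$ is the colimit of the maps $j_{D_i,b_i}$, so it is bijective on $\pi_0$. Theorem 1(i) gives 3.

Now assume 1–3. If the fundamental groups of the spaces $\Psi(D^n\operatorname{rel}b)$ have no nontrivial perfect subgroup, the acyclic maps $j_{D^n,b}$ are weak equivalences by the argument at the end of §3. So are all $j_{Q,b}$, and Theorem 1(ii) applies. Conversely, the fundamental groups of $\Psi^f(D^n\operatorname{rel}jb)$ are groups $\pi_{n+1}\Psi(\mathbb R^n)$, and these are abelian. $\square$

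## 5. Proof of Theorem 3

Here CAT is Diff, so plots are smooth families. For closed $X$, smooth approximation identifies the resulting homotopy types with those of the usual function spaces.

The standing hypotheses of Theorem 1 hold for every open differential relation [G]. Interpolation with a cutoff function and openness give microflexibility of $\Psi$. Cutting off the time parameter of a homotopy gives flexibility of $\Gamma$. Taylor polynomials identify both stalks at $x$, up to weak equivalence, with $J^r_xY\setminus\Sigma$.

It remains to treat boxes, so we may assume that $X\subset\mathbb R^n$ is open and $Y=X\times Z$. We may also assume that $Z$ is open in some $\mathbb R^q$. To see this, embed $Z$ and take a tubular neighbourhood $T\to Z$. The induced map $J^r(X,T)\to J^r(X,Z)$ is a submersion, so the preimage of $\Sigma$ satisfies the corresponding measure hypothesis. The maps $j_{Q,b}$ for $Z$ are retracts of those for $T$.

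### General position

Let $\mathcal P$ be the space of polynomial maps $\mathbb R^n\to\mathbb R^q$ of degree at most $r$. Its dimension is $\nu-n$.

**Lemma 5.1.** *Let $\phi(s,x)\in J^r_x(\mathbb R^n,\mathbb R^q)$ depend smoothly on $(s,x)$ in an open subset of $\mathbb R\times X$. For almost every $p\in\mathcal P$, we have $\phi(s,x)+j^r_xp\notin\Sigma$ for all $(s,x)$.*

*Proof.* Given $s$ and a jet $\sigma$ over $x$, there is a unique $p$ with $\phi(s,x)+j^r_xp=\sigma$, and it depends smoothly on $(s,\sigma)$. The bad polynomials therefore form a smooth image of a subset of $\mathbb R\times\Sigma$. That product has $(\nu-n)$-dimensional Hausdorff measure zero. $\square$

Suppose a one-parameter family of maps, or of sections of the jet bundle, meets $\Sigma$ over a compact subset of $[0,1]\times Q$. Add a small generic polynomial, respectively its jet, multiplied by a cutoff equal to $1$ near that subset. By Lemma 5.1 and closedness of $\Sigma$, the new family avoids $\Sigma$. The perturbation can be supported in any neighbourhood of the subset.

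Consequently $\pi_0\Psi(Q\operatorname{rel}b)$ and $\pi_0\Gamma(Q\operatorname{rel}jb)$ are the same as they would be for $\Sigma=\varnothing$. In that case $j$ is a weak equivalence, since $J^r(X,Z)$ is the product of $X\times Z$ and a vector space. By Theorem 1(i), **all $j_{K,a}$ are acyclic**. In particular, (2) holds for all compact triples.

We will show that the kernels on $\pi_1$ are abelian. The main step is that transporting a loop along a path does not enlarge its support, up to homotopy and an arbitrarily small error.

### Transport preserves supports

Fix $Q$ and $b$, and put $\Omega=\Psi(Q\operatorname{rel}b)$. Let $\mathcal V$ be the vector space of germs along $Q$ of smooth maps to $\mathbb R^q$ that vanish near $\partial Q$. Give it the seminorm defined by the maximum over $Q$ of all partial derivatives of order at most $r$.

Then $\Omega$ is open in an affine space over $\mathcal V$. In particular, a path in $\Omega$ is homotopic to any sufficiently close path, preceded and followed by the segments joining their endpoints.

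Fix a smooth function $\rho:\mathbb R^n\to\mathbb R$, and put $Q_c=Q\cap\rho^{-1}(c)$. For $f\in\Omega$, let $G_c(f)\subset\pi_1(\Omega,f)$ be the subgroup represented by loops that are constant near $Q\cap\{\rho\ge c\}$. These subgroups increase with $c$. Put

$$G_{c+}(f)=\bigcap_{c'>c}G_{c'}(f).$$

A path carries subgroups at its initial point to subgroups at its endpoint by change of base point.

**Lemma 5.2.** *(a) A path that is constant near $Q_c$ carries $G_c$ onto $G_c$.*

*(b) Let $f\in\Omega$ and $c<c'$. If $f'$ is sufficiently close to $f$, the segment between them, in either direction, carries $G_c$ into $G_{c'}$.*

*Proof.* (a) By (1), the elements of $\Omega$ with a fixed germ along $Q_c$ form a product $\Omega_-\times\Omega_+$, corresponding to $\rho\le c$ and $\rho\ge c$. The subgroup $G_c$ is the image of $\pi_1\Omega_-$.

(b) Choose a smooth function $\chi$ equal to $1$ near $\{\rho\le c\}$ and to $0$ near $\{\rho\ge c'\}$. The segment from $f$ to $f'$ is homotopic to the broken segment through $\chi f+(1-\chi)f'$. By (a), the first leg preserves $G_c$ and the second preserves $G_{c'}$. For the other direction, interchange $f$ and $f'$. $\square$

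**Proposition 5.3.** *Every path in $\Omega$ carries $G_{c+}$ into $G_{c+}$, for every $c$.*

*Proof.* Say that a smooth path has *order $k$ at $c$* if

$$f_t=f_0+(\rho-c)^ka_t$$

for a smooth family $a_t\in\mathcal V$ with $a_0=0$. Let $(T_k)$ be the assertion that, for every $c$, paths of order $k$ at $c$ carry $G_{c+}$ into $G_{c+}$. We prove $(T_0)$ by descending induction.

**Proof of $(T_{r+1})$.** Choose a compactly supported smooth function $\chi$ equal to $1$ on $[-2,2]$. As $\eta\to0^+$, the paths

$$f_0+\Bigl(1-\chi\bigl((\rho-c)/\eta\bigr)\Bigr)(\rho-c)^{r+1}a_t$$

converge uniformly to $f_t$ in our seminorm. They are constant near $Q_{c+\eta}$, so they carry $G_{c+}$ into $G_{c+\eta}$. By Lemma 5.2(b), the path $f_t$ carries $G_{c+}$ into $G_{c'}$ for every $c'>c$.

**Proof that $(T_{k+1})$ implies $(T_k)$.** We approximate a path of order $k$ by many thin detours of order $k+1$. Each detour goes out at one level and returns at a slightly higher level. This is the commutator trick familiar from the Chow–Rashevskii theorem.

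Let $f_t=f_0+(\rho-c)^ka_t$. The $a_t$ vanish on a common open neighbourhood $O$ of $\partial Q$. Choose a smooth function $\beta$ equal to $1$ near $Q\setminus O$ and to $0$ near $\partial Q$. For $\eta>0$ and $p\in\mathcal P$, put

$$c(t)=c+\eta(1+t),\qquad u_t=\frac{\dot a_t}{(k+1)\eta},\qquad g_t=f_0+\beta p+\int_0^t(\rho-c(\tau))^k\dot a_\tau\,d\tau .$$

For small $\eta$ and $p$, the path $g_t$ is uniformly close to $f_t$, and so lies in $\Omega$. For fixed small $\eta$ and almost every small $p$,

$$j^r_x\bigl(g_t+s(\rho-c(t))^{k+1}u_t\bigr)\notin\Sigma\qquad\text{for all }s,t\in[0,1],\ x\in Q_{c(t)}.\tag{5}$$

For $x\in O$ this holds because $u_t$ vanishes near $x$. For the remaining $x$, the equation $\rho(x)=c(t)$ determines $t$ as a smooth function of $x$. The jets in (5) then have the form $\phi(s,x)+j^r_xp$, and Lemma 5.1 applies.

*Claim. If (5) holds, the path $g$ carries $G_{c(0)+}$ into $G_{c(1)+}$.*

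The claim implies $(T_k)$ as follows. Given $\delta>0$, first choose $\eta<\delta/4$ sufficiently small, and then a sufficiently small generic $p$. By Lemma 5.2(b), the segment from $f_0$ to $g_0$ carries $G_{c+}$ into $G_{c+\eta}$. The path $g$ carries this into $G_{(c+2\eta)+}\subset G_{c+\delta/2}$. The segment from $g_1$ to $f_1$ carries the latter into $G_{c+\delta}$. The composite of these three paths is homotopic to $f$, and $\delta$ was arbitrary.

*Proof of the claim.* Fix $t_0\in[0,1]$. There is a smooth family $v_s\in\mathcal V$, with $v_0=0$ and vanishing near $Q_{c(t_0)}$, such that

$$\sigma(s)=g_{t_0}+s(\rho-c(t_0))^{k+1}u_{t_0}+v_s$$

lies in $\Omega$ for all $s\in[0,1]$. To construct it, first cut off the middle term outside a neighbourhood of $Q_{c(t_0)}$ so small that all values stay in $Z$. This is possible because that term vanishes on $Q_{c(t_0)}$. By (5), the resulting family meets $\Sigma$ only away from $Q_{c(t_0)}$, from $\partial Q$, and from $s=0$. Remove these intersections by general position.

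Choose $\varepsilon>0$ so that the $\varepsilon$-ball about each $\sigma(s)$ lies in $\Omega$. Then choose an interval $I_0$, a neighbourhood of $t_0$ in $[0,1]$, such that for all $t,\tau\in I_0$ and all $s$:

- $v_s$ vanishes near $Q_{c(t)}$;
- $g_t+s(\rho-c(t))^{k+1}u_\tau+v_s$ is within $\varepsilon/2$ of $\sigma(s)$.

Let $t'<t''$ lie in $I_0$. Divide $[t',t'']$ into $m$ equal pieces at the points $\tau_0,\dots,\tau_m$, and write $c_i=c(\tau_i)$. Define $w_0=g_{t'}$ and

$$w_{i+1}=w_i+\bigl((\rho-c_i)^{k+1}-(\rho-c_{i+1})^{k+1}\bigr)u_{\tau_i}.$$

The increment equals $\int_{\tau_i}^{\tau_{i+1}}(\rho-c(\tau))^k\dot a_{\tau_i}\,d\tau$. Hence $\max_i\|w_i-g_{\tau_i}\|\to0$ as $m\to\infty$. Consider the paths

$$\mu_i(s)=w_i+s(\rho-c_i)^{k+1}u_{\tau_i}+v_s,$$

$$\mu'_i(s)=w_{i+1}+s(\rho-c_{i+1})^{k+1}u_{\tau_i}+v_s.$$

They satisfy $\mu_i(1)=\mu'_i(1)$. For large $m$, both are within $\varepsilon$ of $\sigma(s)$ at each time $s$. By linear interpolation, the segment from $w_i$ to $w_{i+1}$ is homotopic in $\Omega$ to $\mu_i$ followed by the reverse of $\mu'_i$.

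The path $\mu_i$ has order $k+1$ at $c_i$, and the reverse of $\mu'_i$ has order $k+1$ at $c_{i+1}$. Here we use that $v_s$ vanishes near both level sets. By $(T_{k+1})$ and the inequality $c_i<c_{i+1}$, the segment carries $G_{c_i+}$ into $G_{c_{i+1}+}$.

Thus the polygon from $w_0$ to $w_m$ carries $G_{c(t')+}$ into $G_{c(t'')+}$. Both the polygon and $g|_{[t',t'']}$ lie in the convex $\varepsilon$-ball about $g_{t_0}$. Letting $m\to\infty$ and applying Lemma 5.2(b), we see that $g|_{[t',t'']}$ also carries $G_{c(t')+}$ into $G_{c(t'')+}$. Compactness of $[0,1]$ proves the claim and the proposition. $\square$

### The kernel is abelian

We prove by induction on $d=\dim Q$ that $j_{Q,b}$ is a weak equivalence. The case $d=0$ is the statement about stalks. Let $d\ge1$, and let $N\subset\pi_1(\Omega,f)$ be the kernel of $j_{Q,b}$. Since that map is acyclic, it suffices to prove that $N$ is abelian. We use fragmentation into loops of small support, an idea from Mather–Thurston theory [T]. Take $g,h\in N$.

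*Every $x\in Q$ is the centre of an open ball $B_x$ such that $h$ has a representative constant near $Q\cap\overline{B_x}$.*

For $x\in\partial Q$ this is the boundary condition. Otherwise, the image of $h$ in the stalk at $x$ is trivial, because $jh$ is trivial and $j$ is a weak equivalence on stalks. Hence $h$ becomes trivial in $\Psi(Q\cap D)$ for some closed ball $D$ centred at $x$ and disjoint from $\partial Q$.

Apply (2) and Lemma 2.4(b) with $L'=\partial Q\sqcup(Q\cap D)$. They express $h$ as a product of transports of loops constant near $Q\cap D$. Now apply Proposition 5.3 with $\rho(y)=-|y-x|^2$. It shows that any strictly smaller concentric ball can serve as $B_x$.

Next, subdivide $Q$ so finely that each $d$-cell lies in the concentric ball of half the radius of some $B_x$. Let $S$ be the $(d-1)$-skeleton. By induction and Lemma 3.2, $j_{S,b}$ is a weak equivalence. So $g$ becomes trivial in $\Psi(S\operatorname{rel}b)$.

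By (2) and Lemma 2.4(b), $g$ is a product of transports of loops constant near $S$. Each such loop is a product of loops supported in single $d$-cells. Apply Proposition 5.3 to each of these, with $\rho(y)=|y-x|^2$ for the corresponding point $x$. This expresses $g$ as a product of loops based at $f$, each constant near $Q\setminus B_x$ for some $x$.

Each factor commutes with $h$, because $h$ has a representative constant near $Q\cap\overline{B_x}$. Hence $gh=hg$. This completes the induction, and Theorem 1(ii) proves Theorem 3. $\square$
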